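\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rad}{\mathrm{Rad}}
\DeclareMathOperator{\Tr}{Tr}

\title{Very Flexible Frobenius Stability of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is very flexibly Frobenius stable if each of its almost multiplicative maps into unitary matrices is close, in the Frobenius norm, to a corner of a genuine finite-dimensional representation. We show that finitely generated virtually abelian groups have this property and that the Heisenberg group does not. Both results hold for all unnormalized Schatten $p$-norms with $1<p<\infty$, and the first fails at $p=1$. The main step is a sharp dimension-free inequality: any $d$ Hermitian matrices are the corners of commuting Hermitian matrices whose off-diagonal blocks have squared $2p$-norm at most a constant times the $p$-norms of the commutators.
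\end{abstract}

\maketitle

\section{Introduction}

Fix a countable discrete group $\Gamma$ and an exponent $1\le p\le\infty$. We write $\|T\|_p$ for the $\ell^p$-norm of the singular values of a matrix $T$, with no normalization, so that $p=2$ gives the Frobenius norm. A sequence of maps $\rho_n:\Gamma\to U(k_n)$ is a \emph{$p$-asymptotic representation} if $\|\rho_n(gh)-\rho_n(g)\rho_n(h)\|_p\to0$ for all $g,h\in\Gamma$. We call $\Gamma$ \emph{very flexibly $p$-stable} if for each such sequence there are representations $\pi_n:\Gamma\to U(l_n)$ and isometries $V_n:\C^{k_n}\to\C^{l_n}$ with
\[
\|V_n^*\pi_n(g)V_n-\rho_n(g)\|_p\to0\qquad\text{for all }g\in\Gamma .
\]
The group is \emph{flexibly $p$-stable} if one can always arrange $l_n/k_n\to1$, and \emph{$p$-stable} if one can always take $l_n=k_n$. The flexible notions go back to Becker and Lubotzky \cite{BL}, and Frobenius stability to De Chiffre, Glebsky, Lubotzky and Thom \cite{DGLT}. Our main result on groups is the following.

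\begin{thm}\label{groups}
Let $1<p<\infty$. Every finitely generated virtually abelian group is very flexibly $p$-stable. A finitely generated nilpotent group with first Betti number at most $3$ is very flexibly $p$-stable if and only if it is virtually abelian.
\end{thm}

We prove it at the end of Section~6. The positive part comes from a statement about matrices. For a tuple $A=(A_1,\dots,A_d)$ put $\delta_p(A)=\max_{i,j}\|A_iA_j-A_jA_i\|_p$.

\begin{thm}\label{matrices}
Let $1<p<\infty$ and $d\ge1$. There is a constant $C=C(p,d)$ such that the following hold for every $n$.
\begin{enumerate}
\item For any Hermitian $n\times n$ matrices $A_1,\dots,A_d$ there are commuting Hermitian matrices, of size at most $(d+2)n^2$, of the form
\[
X_j=\begin{pmatrix}A_j&\eta_j^*\\ \eta_j&*\end{pmatrix}
\qquad\text{with}\qquad \|\eta_j\|_{2p}^2\le C\,\delta_p(A).
\]
\item For any $u_1,\dots,u_d\in U(n)$ there are commuting unitary matrices $w_1,\dots,w_d$ and an isometry $V$ with $\|V^*w_jV-u_j\|_p\le C\,\delta_p(u)$.
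\end{enumerate}
\end{thm}

Part (1) is sharp up to the constant, because any such dilation satisfies $\delta_p(A)\le2\max_j\|\eta_j\|_{2p}^2$. That inequality is a form of the uncertainty principle for joint measurements (compare \cite{AK}), and part (1) is its converse. Two natural strengthenings of Theorem~\ref{groups} are false: $\Z^2$ is not very flexibly $1$-stable, and it is not flexibly $p$-stable for any $p<\infty$ (Propositions~\ref{trace} and~\ref{dimension}).

Voiculescu's matrices \cite{Voi} show that $\Z^2$ is not $p$-stable for $p>1$. Glebe \cite{Glebe} extended this to all finitely generated nilpotent groups that are not virtually cyclic, using a winding number. Theorem~\ref{groups} says that for abelian groups this obstruction, and every other one, disappears on passing to corners. For the Heisenberg group an obstruction of a different kind remains. The earlier positive results for $p<\infty$ rest on vanishing of second cohomology \cite{DGLT,LO,BLSW}. As far as we know, Theorem~\ref{groups} gives the first groups that are very flexibly $p$-stable but not $p$-stable for a finite $p$.

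The closest earlier work concerns normalized norms. Fournier-Facio and Willett \cite{FFW}, extending a result of Eckhardt and Shulman \cite{ES}, show that every residually finite amenable group is very flexibly stable in every normalized unitarily invariant norm, including the operator norm. Lubotzky and Salomon \cite{LS} show that $\Z^2$ is flexibly stable in the operator norm. The Heisenberg group and Proposition~\ref{dimension} show that neither statement carries over to the Frobenius norm. The difficulty is that taking many copies of an almost representation multiplies all errors by the same large factor, so a qualitative estimate is of no use. Together with \cite{FFW}, our results show that $\Z^d$, for $d\ge2$, is very flexibly $p$-stable exactly when $1<p\le\infty$.

Theorem~\ref{matrices} also belongs to the study of almost commuting matrices. In the operator norm, two almost commuting Hermitian matrices are near commuting ones \cite{Lin}, with a square root bound \cite{KS}, while three need not be \cite{Dav}. In the normalized Hilbert--Schmidt norm any number can be corrected \cite{Gle,BK}. For two unitaries that commute up to a scalar, Gerhold and Shalit \cite{GS} found dilations with a linear error in the operator norm.

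The proof has two parts. We first build a dilation whose corner is within $\delta_p(A)^{1/2}$ of $A$ in the $2p$-norm. We then remove this error by duality, which leads to an inequality for positive quadratic matrix polynomials. That inequality is an operator analogue of the factorization of functions into Jacobians \cite{CLMS,Hyt} and of form bounds for drift terms \cite{MV}. Its proof borrows the subadditive energies used in homogenization \cite{AKM}.

Section~2 collects background. Section~3 constructs the first dilation, and Section~4 proves the inequality for quadratic polynomials. Section~5 combines them to prove Theorem~\ref{matrices}. Section~6 gives the negative results and the proof of Theorem~\ref{groups}.

\section{Background Information}

\subsection{Notation}
Operators act between finite-dimensional Hilbert spaces, $\|\cdot\|$ is the operator norm, and $[S,T]=ST-TS$. Inner products are linear in the second variable. The standard basis of $\R^d$ is $e_1,\dots,e_d$. The letter $C$ denotes constants that depend only on $d$ and the exponent under discussion.

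Let $X=(X_1,\dots,X_d)$ be a commuting Hermitian tuple. For a joint eigenvalue $a\in\R^d$ we write $E_a$ for its spectral projection. For an operator $T$ and $y\in\R^d$ we put
\[
T_{ab}=E_aTE_b,\qquad T^y=e^{-\ii y\cdot X}Te^{\ii y\cdot X},
\]
so that $(T^y)_{ab}=e^{-\ii y\cdot(a-b)}T_{ab}$.

\subsection{Corners of Representations}
If $w,u$ are unitaries and $V$ is an isometry, then $|wV-Vu|^2=2\operatorname{Re}\,u^*(u-V^*wV)$. Hence
\begin{equation}\label{corner}
\|wV-Vu\|_{2p}^2\le2\|V^*wV-u\|_p .
\end{equation}

\begin{lemma}\label{reduce}
In the definition of very flexible $p$-stability it suffices to have convergence on a generating set. If a finite-index subgroup $\Lambda$ of $\Gamma$ is very flexibly $p$-stable, then so is $\Gamma$.
\end{lemma}
\begin{proof}
Put $\Phi_n=V_n^*\pi_nV_n$. The set of $g$ with $\|\Phi_n(g)-\rho_n(g)\|_p\to0$ is closed under inverses. It is closed under products by \eqref{corner} and H\"older's inequality, since $\Phi_n(gh)-\Phi_n(g)\Phi_n(h)$ equals
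\[
\big(\pi_n(g^{-1})V_n-V_n\rho_n(g^{-1})\big)^*(1-V_nV_n^*)\big(\pi_n(h)V_n-V_n\rho_n(h)\big).
\]

For the second claim, choose $\pi_n$ and $V_n$ for $\rho_n|_\Lambda$, and let $\mathcal T$ be a transversal for $\Lambda\backslash\Gamma$. Let $\hat\pi_n$ be the induced representation, realized on functions on $\mathcal T$ with the normalized counting measure. Define an isometry by $(\hat V_nv)(t)=V_n\rho_n(t)v$. Writing $tg=\lambda t'$ with $\lambda\in\Lambda$ and $t'\in\mathcal T$, we find that $\hat V_n^*\hat\pi_n(g)\hat V_n$ is the mean over $t$ of $\rho_n(t)^*\Phi_n(\lambda)\rho_n(t')$. Each term approaches $\rho_n(g)$ in the $p$-norm.
\end{proof}

\subsection{Measurements}
\begin{defn}
A \emph{measurement} on $\cH$ is a finitely supported family $(M_a)_{a\in\R^d}$ of positive operators with sum $1$. Its \emph{mean} $m$ and \emph{variance} $\Sigma$ are
\[
m_j=\sum_aa_jM_a,\qquad \Sigma=\sum_a|a|^2M_a-\sum_jm_j^2 .
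\]
\end{defn}

Embed $\cH$ in $\cK=\bigoplus_a\operatorname{ran}M_a$ by $v\mapsto(M_a^{1/2}v)_a$, and let $X_j$ act as $a_j$ on the summand indexed by $a$. This is the Naimark dilation. The $X_j$ commute, $M_a$ is the compression of $E_a$ to $\cH$, and
\begin{equation}\label{naimark}
X_j=\begin{pmatrix}m_j&\eta_j^*\\ \eta_j&*\end{pmatrix},\qquad
\Sigma=\sum_j\eta_j^*\eta_j,\qquad [m_i,m_j]=\eta_j^*\eta_i-\eta_i^*\eta_j .
\end{equation}
Conversely, compressing the spectral projections of a commuting Hermitian tuple to a subspace gives a measurement satisfying \eqref{naimark}.

\subsection{Inequalities in Schatten Classes}
Let $1<q<\infty$. For a matrix-valued function $f$ on a probability space, $\|f\|_q$ is the $L^q$-norm of $y\mapsto\|f(y)\|_q$. For a finite sequence of matrices or of such functions, we put
\[
\|(f_l)\|_{\Rad}=\Big(\E_\varepsilon\Big\|\sum_l\varepsilon_lf_l\Big\|_q^q\Big)^{1/q},
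\]
where the $\varepsilon_l$ are independent uniform signs. Let $\E_l$ be the conditional expectations of an increasing sequence of $\sigma$-algebras. We use the following known results.

\begin{enumerate}
\item[(F1)] $\|(\E_lf_l)\|_{\Rad}\le C\|(f_l)\|_{\Rad}$. If $(f_l)$ is a martingale difference sequence, then $\|(f_l)\|_{\Rad}\le C\|\sum f_l\|_q$. Multiplying the $f_l$ by real functions bounded by $1$ does not increase $\|(f_l)\|_{\Rad}$. (These are the Stein inequality, the UMD property of the Schatten classes, and the contraction principle \cite[Chapters 3--5]{HNVW}.)
\item[(F2)] Taking the upper triangular part of a matrix has norm at most $C$ for $\|\cdot\|_q$ \cite[Chapter 5]{HNVW}.
\item[(F3)] If $q\ge2$ and the $S_l$ are skew-Hermitian matrices, then $\|(S_l)\|_{\Rad}\le C\|(\sum S_l^*S_l)^{1/2}\|_q$ \cite{LP}.
\item[(F4)] If $\gamma_l=\E_l\gamma_l\ge0$ and $\E_l\sum_{j\ge l}\gamma_j\le F$ for all $l$, then $\|\sum\gamma_l\|_q\le C\|F\|_q$. (This is the inequality $\|x\|_{\mathcal H^c_{2q}}\le C\|x\|_{L^c_{2q}\mathcal{MO}}$ of \cite[Section 4]{JX1}, for the martingale $x=\sum\varepsilon_l\gamma_l^{1/2}$.)
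\item[(F5)] For $W\ge0$ there is an operator $F$ with $\|F\|_q\le C\|W\|_q$ such that the mean of $W^y$ over any ball centered at $0$ is at most $F$. (Apply the maximal inequality for symmetric Markov semigroups \cite[Section 5]{JX2} to Gaussian averaging of $W^y$.)
\item[(F6)] If $\mu\in C_c^\infty(\R^d\setminus\{0\})$ and $|\omega|^{|\alpha|}|\partial^\alpha\mu(\omega)|\le1$ for $|\alpha|\le d+1$, then $\mu[T]=\sum_{a,b}\mu(a-b)T_{ab}$ satisfies $\|\mu[T]\|_q\le C\|T\|_q$. (This is Mikhlin's theorem in UMD spaces \cite[Chapter 5]{HNVW}, transferred \cite{CW} to the action $T\mapsto T^y$.)
\end{enumerate}

\section{Dilations with a Square Root Bound}

\begin{defn}
Let $u$ be a $d$-tuple of unitaries on $\cH$. A \emph{frame} for $u$ is a unitary representation $\pi$ of $\Z^d$ on a space $\cK$ together with an isometry $V:\cH\to\cK$. For $T:\cH\to\cK$ we write $D_jT=\pi(e_j)T-Tu_j$, and we put $\beta_s=\max_j\|D_jV\|_s$.
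\end{defn}

We pass from a frame for $u^L=(u_1^L,\dots,u_d^L)$ to a frame for $u$ by interpolation. It is essential that the linear term in the second estimate below has coefficient exactly $L^{-1}$.

\begin{lemma}\label{step}
Let $L\ge2$ be an integer and let $(\pi',V')$ be a frame for $u^L$, with associated $D_j'$ and $\beta'_s$. There are a frame $(\pi,V)$ for $u$ and linear maps $\Lambda_j$ such that, for all $2\le s\le\infty$, each $\Lambda_j$ is contractive for $\|\cdot\|_s$ and
\begin{align}
\beta_s&\le CL^{-1}\beta_s'+C_L\delta_s(u),\label{crude}\\
\|D_jV-L^{-1}\Lambda_j(D_j'V')\|_s&\le C_L\big(\delta_s(u)+(\beta'_{2s})^2\big).\label{fine}
\end{align}
Here $C$ depends only on $d$, and $C_L$ only on $d$ and $L$.
\end{lemma}
\begin{proof}
Put $u(w)=u_1^{w_1}\cdots u_d^{w_d}$. Write $O(\delta)$ for an operator whose $s$-norm is at most $C_L\delta_s(u)$ for all $s\ge2$. Then $u(w)u(w')=u(w+w')+O(\delta)$ when $w$ and $w'$ are bounded in terms of $L$.

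Let $\cK'$ be the space of $\pi'$. Let $\cK_1$ consist of the functions $\xi:\Z^d\to\cK'$ with $\xi(y+Lz)=\pi'(z)\xi(y)$, normed by the quadratic mean over $Y=\{0,\dots,L-1\}^d$. The group $\Z^d$ acts on $\cK_1$ by translation. An operator $T:\cH\to\cK_1$ is a family $(T(y))_{y\in Y}$, and $T^*T$ is the mean of the $T(y)^*T(y)$. Thus $\|T\|_s\le\max_y\|T(y)\|_s$ for $s\ge2$.

Define a contraction $U:\cH\to\cK_1$ by $U(y)=\sum_{z\in\Z^d}\lambda_z(y)V_z(y)$, where
\[
V_z(y)=\pi'(z)V'u(y-Lz),\qquad \lambda_z(y)=\prod_i\max\{0,1-|y_i/L-z_i|\}.
\]
For $y\in Y$, only $z\in\{0,1\}^d$ contribute to $U(y)$ and $U(y+e_j)$. For these $z$ we have $V_z(y+e_j)=V_z(y)u_j+O(\delta)$, and if $z_j=0$ then
\begin{equation}\label{neighbors}
V_{z+e_j}(y)-V_z(y)=\pi'(z)(D'_jV')\,u(y-Lz-Le_j)+O(\delta).
\end{equation}
Let $\lambda_z^j$ be $\lambda_z$ with its $j$th factor removed. Since $\lambda_z(y+e_j)-\lambda_z(y)=(2z_j-1)L^{-1}\lambda_z^j(y)$, we obtain
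\begin{equation}\label{DU}
D_jU=L^{-1}\Lambda_j(D_j'V')+O(\delta),
\end{equation}
where
\[
(\Lambda_jT)(y)=\sum_{z\in\{0,1\}^d,\ z_j=0}\lambda_z^j(y)\,\pi'(z)\,T\,u(y-Lz-Le_j)u_j .
\]
The weights in this sum add up to $1$, so $\Lambda_j$ is contractive.

It remains to make $U$ isometric. Let $h=1-U^*U$, so $0\le h\le1$. This operator is the mean over $y\in Y$ of $\frac12\sum_{z,z'}\lambda_z(y)\lambda_{z'}(y)|V_z(y)-V_{z'}(y)|^2$. By \eqref{neighbors},
\begin{equation}\label{hbound}
\|h\|_s\le C\min\{\beta_s',(\beta'_{2s})^2\}+C_L\delta_s(u).
\end{equation}
Comparing $|Uu_j|^2$ with $|\pi(e_j)U|^2$ gives $\|[u_j,h]\|_s\le2\|D_jU\|_s$. The power series of $(1+t)^{1/2}$ about $t=1/2$ then gives $\|[u_j,(1+h)^{1/2}]\|_s\le C\|D_jU\|_s$.

Let $\cK_2$ be the space of $\cH$-valued functions on $(\Z/L^2\Z)^d$, with the normalized counting measure and the translation action. Let $G:\cH\to\cK_2$ be the isometry with $G(y)=u(y)$ for $y\in\{0,\dots,L^2-1\}^d$. Only a fraction $L^{-2}$ of these $y$ have $y_j=L^2-1$. Therefore $D_jG$ is $O(\delta)$ plus an operator of operator norm at most $2/L$. Set
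\[
V=U(1+h)^{1/2}\oplus Gh:\cH\to\cK_1\oplus\cK_2 .
\]
This is an isometry, as $(1-h)(1+h)+h^2=1$. The rule $D_j(Tb)=(D_jT)b+T[u_j,b]$ and the estimates above give \eqref{crude}. Finally $\|V-U\oplus0\|_s\le2\|h\|_s$, so \eqref{fine} follows from \eqref{DU} and \eqref{hbound}.
\end{proof}

\begin{thm}\label{sqrt}
Let $1<p<\infty$. Every $d$-tuple $u$ of unitaries has a frame with $\beta_{2p}^2\le C\delta_p(u)$.
\end{thm}
\begin{proof}
We may assume $\delta=\delta_p(u)>0$. Fix $r$ with $\max\{2,p\}<r<2p$. Fix $L$ so that the constant in \eqref{crude} satisfies $CL^{p/r-1}\le1/2$. From now on constants may depend on $r$ and $L$. Put $\delta_{s,l}=\delta_s(u^{L^l})$. We claim that
\begin{equation}\label{sumdelta}
\sum_{l\ge0}L^{-2pl}\delta_{r,l}^r\le C\delta^p .
\end{equation}
For $K=L^l$, the commutator $[u_i^K,u_j^K]$ is a sum of $K^2$ terms, each obtained by multiplying $[u_i,u_j]$ on both sides by unitaries. Split $[u_i,u_j]$ according to whether its singular values $\mu$ are at most $K^{-2}$ or larger. The first part contributes an operator of operator norm at most $1$, so the second contributes one of operator norm at most $3$. Estimating the first in $\|\cdot\|_r$ and the second in $\|\cdot\|_1$ gives
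\[
\|[u_i^K,u_j^K]\|_r^r\le CK^{2r}\sum_{\mu\le K^{-2}}\mu^r+CK^2\sum_{\mu>K^{-2}}\mu .
\]
Multiply by $K^{-2p}$ and sum over $l$. Since $1<p<r$, each $\mu$ contributes at most $C\mu^p$. This proves \eqref{sumdelta}.

Choose $N$ with $L^{-2pN}\dim\cH\le\delta^p$. Start from the frame $\pi=1$, $V=1$ for $u^{L^N}$, and apply Lemma~\ref{step} repeatedly. We obtain frames for $u^{L^l}$, $0\le l\le N$, with quantities $\beta_{s,l}$. By \eqref{crude}, the numbers $a_l=L^{-pl/r}\beta_{2r,l}$ satisfy
\[
a_l\le\tfrac12a_{l+1}+CL^{-pl/r}\delta_{2r,l}.
\]
Also $\delta_{2r,l}^{2r}\le2^r\delta_{r,l}^r$ and $a_N^{2r}\le C\delta^p$. Hence
\begin{equation}\label{sumbeta}
\sum_{l\le N}L^{-2pl}\beta_{2r,l}^{2r}\le C\delta^p .
\end{equation}

Fix $j$, and let $V$ be the isometry at level $0$. Iterating \eqref{fine} gives $D_jV=\sum_{l=0}^NL^{-l}T_l$. Here $T_l$ is the image, under a composition of maps $\Lambda_j$, of the operator on the left of \eqref{fine} at level $l$. For $l=N$ it is the image of the initial error $1-u_j^{L^N}$. Thus $\|T_l\|\le4$. By \eqref{fine}, \eqref{sumdelta} and \eqref{sumbeta}, the numbers $t_l=L^{-2pl}\|T_l\|_r^r$ satisfy $\sum t_l\le C\delta^p$.

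For $b\ge1$ we have $\|\sum_{l\ge b}L^{-l}T_l\|\le8L^{-b}$. So the number of singular values of $D_jV$ exceeding $9L^{-b}$ is at most $L^{br}\|\sum_{l<b}L^{-l}T_l\|_r^r$. Since $\|D_jV\|\le2$, it follows that
\[
\|D_jV\|_{2p}^{2p}\le C\sum_{b\ge1}\Big(\sum_{l<b}L^{-(b-l)(2p/r-1)}t_l^{1/r}\Big)^r\le C\sum_lt_l\le C\delta^p .
\]
The middle step is Young's convolution inequality, which applies because $r<2p$.
\end{proof}

\begin{cor}\label{biased}
Let $1<p<\infty$. For every Hermitian $d$-tuple $A$ there is a measurement whose mean $m$ and variance $\Sigma_0$ satisfy
\[
\max_j\|A_j-m_j\|_{2p}^2+\|\Sigma_0\|_p\le C\delta_p(A).
\]
\end{cor}
\begin{proof}
Assume $\delta_p(A)>0$, and let $u_j=e^{\ii tA_j}$ with $t>0$. Duhamel's formula, used twice, gives $\delta_p(u)\le t^2\delta_p(A)$. Take the frame of Theorem~\ref{sqrt} and put $X_j=(\pi(e_j)-\pi(e_j)^*)/2\ii t$. Then
\[
\|X_jV-Vt^{-1}\sin(tA_j)\|_{2p}\le C\delta_p(A)^{1/2}.
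\]
For small $t$ the same bound, with a larger constant, holds for $X_jV-VA_j$. Compress the spectral projections of $X$ to the range of $V$. The two components of $X_jV-VA_j$ are $m_j-A_j$ and the operator $\eta_j$ of \eqref{naimark}.
\end{proof}

\section{Positive Quadratic Polynomials}

In this section $1<q<\infty$, and $X$ is a commuting Hermitian $d$-tuple on $\cK$. Our goal is the following estimate.

\begin{thm}\label{pencil}
Let $P(x)=|x|^2W+\sum_jx_jY_j+H$ have Hermitian coefficients. Suppose that $P(x)\ge0$ for all $x\in\R^d$, and that $P(a)E_a=0$ for every joint eigenvalue $a$. Then there are operators $Z_{ij}=-Z_{ji}$ with
\[
Y_i+WX_i+X_iW=\sum_j[X_j,Z_{ij}],\qquad \|Z_{ij}\|_q\le C\|W\|_q .
\]
\end{thm}

We will need to remove a weight from a square function. This is possible because a skew-Hermitian matrix is determined by its upper triangular part.

\begin{lemma}\label{triangular}
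Let $S_l,R_l$ be finitely many matrices, with $S_l$ skew-Hermitian. If $F>0$ and $\sum_l(S_l+R_l)^*F^{-1}(S_l+R_l)\le G$, then
\[
\|(S_l)\|_{\Rad}\le C\big(\|F\|_q+\|G\|_q+\|(R_l)\|_{\Rad}\big).
\]
\end{lemma}
\begin{proof}
Put $\tilde S_l=S_l+R_l$, and let $N\ge F$. Work in an eigenbasis of $N$ with eigenvalues $\nu_1\le\nu_2\le\cdots$. Let $\mathsf T$ keep the entries $(r,s)$ with $r\le s$. For these entries $\nu_s^{q-2}\le\nu_s^{q-1}/\nu_r$, so
\begin{equation}\label{weighted}
\sum_l\|(\mathsf T\tilde S_l)N^{q/2-1}\|_2^2\le\Tr\Big(N^{q-1}\sum_l\tilde S_l^*N^{-1}\tilde S_l\Big)\le\|N\|_q^{q-1}\|G\|_q .
\end{equation}

If $q\le2$, take $N=F$. H\"older's inequality and \eqref{weighted} give $\|(\mathsf T\tilde S_l)\|_{\Rad}\le(\|F\|_q\|G\|_q)^{1/2}$. A skew-Hermitian $S$ satisfies $\|S\|_q\le3\|\mathsf TS\|_q$, and (F2) finishes this case.

If $q>2$, put $\mathfrak s=(\sum S_l^*S_l)^{1/2}$ and $N=(F^q+\mathfrak s^q)^{1/q}$. Operator monotonicity gives $N\ge F$ and $N^{q-2}\ge\mathfrak s^{q-2}$. The entries $(r,s)$ and $(s,r)$ of $S_l$ have the same modulus. Hence
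\begin{align*}
\|\mathfrak s\|_q^q&\le\sum_l\|S_lN^{q/2-1}\|_2^2\le2\sum_l\|(\mathsf TS_l)N^{q/2-1}\|_2^2\\
&\le4\|N\|_q^{q-1}\|G\|_q+4\|N\|_q^{q-2}\|(R_l)\|_{\Rad}^2 .
\end{align*}
The last step uses \eqref{weighted} and H\"older's inequality. Since $\|N\|_q^q=\|F\|_q^q+\|\mathfrak s\|_q^q$, this bounds $\|\mathfrak s\|_q$ by $C(\|F\|_q+\|G\|_q+\|(R_l)\|_{\Rad})$. Now apply (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pencil}]
\textbf{Step 1: a positive Dirichlet form.}
Put $J_i=Y_i+WX_i+X_iW$, and write $J_{ab}$ for the $d$-tuple of blocks $(J_i)_{ab}$. The polynomial $P(x)_{ab}$ vanishes at $x=a$ and at $x=b$. Therefore
\[
P(x)_{ab}=(x-a)\cdot(x-b)\,W_{ab}+(x-a)\cdot J_{ab},\qquad (a-b)\cdot J_{ab}=0 .
\]
Positivity of $P(x)_{aa}$ near $x=a$ forces $J_{aa}=0$. Define $K_{ij}$ by
\[
(K_{ij})_{aa}=0,\qquad (K_{ij})_{ab}=\frac{a_j-b_j}{|a-b|^2}\,(J_i)_{ab}\quad(a\ne b),
\]
and let $Z_{ij}=K_{ij}-K_{ji}$. Checking blocks, we find that $Z_{ij}$ is skew-Hermitian, that $J_i=\sum_j[X_j,Z_{ij}]$, and that
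\[
P(x)=\sum_{i,j}(x_i-X_i)(\delta_{ij}W+Z_{ij})(x_j-X_j).
\]
It remains to show $\|K_{ij}\|_q\le C\|W\|_q$.

Let $\sigma(y)=(\delta_{ij}W^y+Z_{ij}^y)_{i,j}$, a Hermitian operator on $\cK^d$. We write $\sigma[\zeta]=\langle\zeta,\sigma\zeta\rangle$, and likewise for other such operators. For compactly supported Lipschitz $\xi:\R^d\to\cK$, Plancherel's theorem applied to $e^{\ii y\cdot X}\xi(y)$ gives
\begin{equation}\label{positive}
\int\sigma(y)[\nabla\xi(y)]\,dy\ge0 .
\end{equation}
Note that $W\ge0$. We replace $W$ by $W+\epsilon$ in $\sigma$, and let $\epsilon\to0$ at the end. So we may assume that $W>0$ and that the form \eqref{positive} is at least $\epsilon\int|\nabla\xi|^2$. Since $Z_{ij}=-Z_{ji}$, we also have
\begin{equation}\label{real}
\sigma(y)[\theta\otimes v]=|\theta|^2\langle v,W^yv\rangle\qquad(\theta\in\R^d,\ v\in\cK).
\end{equation}

\medskip\noindent\textbf{Step 2: energies of simplices.}
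The hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ cut $\R^d$ into congruent simplices. Let $\ell_l=(d+1)^{-l}$, and call the images of these simplices under scaling by $\ell_l$ the simplices of \emph{level $l$}. Level $l+1$ refines level $l$. The barycenter of a simplex $\tau$ of level $l$ is a vertex of level $l+1$.

Let $\phi_\tau\ge0$ be the function that is affine on each simplex of level $l+1$, vanishes at all other vertices of that level, and has $\max|\nabla\phi_\tau|=1$. It is supported in $\tau$, and its mean over $\tau$ is $c\ell_l$, where $c>0$ depends only on $d$.

For $\zeta\in\cK^d$ put
\[
\ba(\tau)[\zeta]=\inf_\xi\frac1{|\tau|}\int_\tau\sigma(y)[\zeta+\nabla\xi]\,dy,
\]
where $\xi$ ranges over Lipschitz functions vanishing on $\partial\tau$. By the coercivity in Step~1, this is a finite Hermitian form in $\zeta$.

Fix a large $N$ and a simplex $\Omega$ of level $-N$, with normalized Lebesgue measure. For $|l|\le N$ let $\E_l$ average over the simplices of level $l$. Define functions $\ba_l$ and $\phi_l$ on $\Omega$ to be $\ba(\tau)$ and $\phi_\tau$ on each simplex $\tau$ of level $l$. Let $W_l$ be $\E_l$ of $y\mapsto W^y$. Sums over $l$ will run over $-N\le l<N$. Put
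\[
\Pi_l=\E_l\sigma-\ba_l,\qquad \Delta_l=\E_l\ba_{l+1}-\ba_l=\Pi_l-\E_l\Pi_{l+1}.
\]
The competitor $\xi=0$ shows $\Pi_l\ge0$. For $w\in\cK$, the gradient of $\phi_\tau w$ is constant on each simplex of the next level. Adding competitors on those simplices to $\phi_\tau w$ gives
\begin{equation}\label{subadd}
\ba_l[\zeta]\le\E_l\big(\ba_{l+1}[\zeta+\nabla\phi_l\otimes w]\big).
\end{equation}
Taking $w=0$ shows $\Delta_l\ge0$.

\medskip\noindent\textbf{Step 3: bounds for $\Pi_l$ and $\Delta_l$.}
Let $F$ be given by (F5). Given $\tau$ of level $l$ and an index $i$, choose a real function $\chi$ with $\nabla\chi=e_i$ on $\tau$ and $|\nabla\chi|\le C$, supported within distance $\ell_l$ of $\tau$. Apply \eqref{positive} to $\chi v+\xi$, where $\xi$ is a competitor for $\ba(\tau)$. By \eqref{real}, the $i$th diagonal entry of $\Pi_l$ on $\tau$ is at most $|\tau|^{-1}\int|\nabla\chi(z)|^2W^z\,dz$. For any $y\in\tau$, the support of $\chi$ lies in a ball of radius $C\ell_l$ about $y$. Hence
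\begin{equation}\label{majorant}
\sum_i(\Pi_l)_{ii}(y)\le CF^y,\qquad W_l(y)\le CF^y\qquad(y\in\Omega).
\end{equation}

Put $\gamma_l=\sum_i(\Delta_l)_{ii}$ and $G=\sum_l\gamma_l$. We have $\E_l\sum_{j\ge l}\Delta_j=\Pi_l-\E_l\Pi_N\le\Pi_l$. So \eqref{majorant} and (F4) give
\begin{equation}\label{G}
\|G\|_q\le C\|W\|_q .
\end{equation}
Consider the martingale differences $dW_l=W_{l+1}-W_l$ and $d\Pi_l=\Pi_{l+1}-\E_l\Pi_{l+1}$. Their sums are $W_N-W_{-N}$ and $\Pi_N-\Pi_{-N}+\sum_l\Delta_l$. The $q$-norm of a positive $d\times d$ block matrix is at most $C$ times that of the sum of its diagonal entries. Thus (F1), \eqref{majorant} and \eqref{G} give
\begin{equation}\label{differences}
\|(dW_l)\|_{\Rad}+\|(d\Pi_l)\|_{\Rad}\le C\|W\|_q .
\end{equation}

\medskip\noindent\textbf{Step 4: a square function for $J_i$.}
Fix $i$ and put
\[
\tilde S_l=\E_l\sum_j\partial_j\phi_l\,(\ba_{l+1})_{ji},\qquad S_l=\E_l\sum_j\partial_j\phi_l\,\sigma^Z_{ji},
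\]
where $\sigma^Z_{ji}(y)=Z_{ji}^y$. Each $S_l$ is skew-Hermitian. Take $\zeta=e_i\otimes v$ in \eqref{subadd}. Using $\ba_{l+1}\le\E_{l+1}\sigma$, together with \eqref{real} and $|\nabla\phi_l|\le1$, we get
\[
\langle v,(\Delta_l)_{ii}v\rangle+2\operatorname{Re}\langle w,\tilde S_lv\rangle+\langle w,W_lw\rangle\ge0
\]
for all $v,w\in\cK$. Hence $\tilde S_l^*W_l^{-1}\tilde S_l\le\gamma_l$. By \eqref{majorant},
\[
\sum_l\tilde S_l(y)^*(F^y)^{-1}\tilde S_l(y)\le CG(y).
\]
Since $\E_l\nabla\phi_l=0$, the difference $R_l=\tilde S_l-S_l$ equals
\[
\E_l\Big(\partial_i\phi_l\,dW_l-\sum_j\partial_j\phi_l\,(d\Pi_l)_{ji}\Big).
\]
So $\|(R_l)\|_{\Rad}\le C\|W\|_q$ by (F1) and \eqref{differences}. Apply Lemma~\ref{triangular} at each $y\in\Omega$, integrate the $q$th powers, and use \eqref{G}. The result is
\begin{equation}\label{S}
\|(S_l)\|_{\Rad}\le C\|W\|_q .
\end{equation}

\medskip\noindent\textbf{Step 5: recovering $K_{ij}$.}
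Integrating by parts and using $J_i=\sum_j[X_j,Z_{ij}]$, we see that the value of $S_l$ on $\tau$ is $-\ii|\tau|^{-1}\int\phi_\tau(z)J_i^z\,dz$. Let $\bar S_l$ be the mean over $y\in\Omega$ of the conjugates $S_l(y)^{-y}$. Then
\[
(\bar S_l)_{ab}=-\ii c\ell_l\,\hat\kappa_l\big(\ell_l(a-b)\big)(J_i)_{ab},
\]
where $\hat\kappa_l(\omega)=\int e^{-\ii z\cdot\omega}d\kappa_l(z)$ for a probability measure $\kappa_l$ supported in the ball of radius $\sqrt d$. By convexity, \eqref{S} also holds for $(\bar S_l)$.

The derivatives of $\hat\kappa_l$ of each order are bounded uniformly in $l$, and $|\hat\kappa_l(\omega)|\ge1/2$ for $|\omega|\le1/(2\sqrt d)$. Choose a smooth $\psi$, compactly supported in $0<|\omega|<1/(2\sqrt d)$, with $\sum_{l\in\Z}\psi(\ell_l\omega)=1$ for $\omega\ne0$. For signs $\varepsilon_l$ put
\[
\mu_\varepsilon(\omega)=\sum_l\varepsilon_l\,\mu_l(\ell_l\omega),\qquad
\mu_l(\omega)=\frac{\ii\,\omega_j\,\psi(\omega)}{c\,|\omega|^2\,\hat\kappa_l(\omega)} .
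\]
The supports of the summands have bounded overlap, so $\mu_\varepsilon/C$ satisfies the hypothesis of (F6). Take $N$ so large that $\sum_{-N\le l<N}\psi(\ell_l(a-b))=1$ for all joint eigenvalues $a\ne b$. Comparing blocks gives
\[
K_{ij}=\E_\varepsilon\,\mu_\varepsilon\Big[\sum_l\varepsilon_l\bar S_l\Big].
\]
Therefore $\|K_{ij}\|_q\le C\|(\bar S_l)\|_{\Rad}\le C\|W\|_q$.
\end{proof}

\section{Construction of Commuting Dilations}

\begin{proof}[Proof of Theorem~\ref{matrices}(1)]
Let $\cH=\C^n$, let $q$ be the exponent conjugate to $p$, and assume $\delta=\delta_p(A)>0$. We take the best measurement with mean exactly $A$ and compare it with the one from Corollary~\ref{biased}.

To a finitely supported family of positive operators $(M_a)$ associate the moments
\[
(h,m,Q)=\Big(\sum_aM_a,\ \sum_aaM_a,\ \sum_a|a|^2M_a\Big).
\]
Every pair $(h,m)$ with $h>0$ and $m$ a Hermitian tuple occurs. Indeed, if $h^{-1/2}m_jh^{-1/2}=\sum_\lambda\lambda E_{j,\lambda}$ is the spectral decomposition, place $d^{-1}h^{1/2}E_{j,\lambda}h^{1/2}$ at the point $d\lambda e_j$.

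The triples
\[
(1+|a|^2)^{-1}(vv^*,\,a\,vv^*,\,|a|^2vv^*)\quad\text{and}\quad(0,0,vv^*),
\]
with $a\in\R^d$ and $|v|=1$, form a compact set on which $\Tr h+\Tr Q=1$. They therefore generate a closed convex cone. Choose $(1,A,Q)$ in this cone minimizing $\|Q-\sum A_j^2\|_p$. By Carath\'eodory's theorem it is a positive combination of at most $(d+2)n^2$ generators. Discarding those of the second kind does not increase the norm. We obtain a measurement $(M_a)$ with mean $A$ whose variance $\Sigma$ has the least possible $p$-norm. Its Naimark dilation $X$ acts on a space $\cK$ of dimension at most $(d+2)n^2$.

Put $w=\|\Sigma\|_p$. By \eqref{naimark}, $w>0$ and $\|\eta_j\|_{2p}^2\le w$. We must show $w\le C\delta$.

Let $W=(\Sigma/w)^{p-1}$, so that $\|W\|_q=1$ and $\Tr W\Sigma=w$. The variances of measurements with mean $A$ form a convex set, and $W$ is the gradient of $\|\cdot\|_p$ at $\Sigma$. So $(M_a)$ also minimizes $\Tr WQ$ among these measurements.

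Let $\Psi(h,m)$ be the infimum of $\Tr WQ$ over all families with first moments $(h,m)$. The function $\Psi$ is nonnegative, sublinear, and finite near $(1,A)$. Hence there are Hermitian $H$ and $Y_j$ with
\[
-\Tr Hh-\sum_j\Tr Y_jm_j\le\Psi(h,m)
\]
for all $(h,m)$, with equality at $(1,A)$. Put $P(x)=|x|^2W+\sum x_jY_j+H$. Taking $(h,m)=(vv^*,x\,vv^*)$ shows $P(x)\ge0$. The equality at $(1,A)$ says $\sum_a\Tr P(a)M_a=0$.

Extend all operators on $\cH$ by zero to $\cK$. Then $\Tr P(a)E_a=\Tr P(a)M_a=0$, so $P(a)E_a=0$. Theorem~\ref{pencil} gives $Z_{ij}=-Z_{ji}$ with $\|Z_{ij}\|_q\le C$ and
\[
J_i:=Y_i+WX_i+X_iW=\sum_j[X_j,Z_{ij}].
\]

Now let $(M'_a)$ be the measurement of Corollary~\ref{biased}, with mean $m$ and variance $\Sigma_0$. Put $B_j=A_j-m_j$. Subtracting $\sum\Tr P(a)M_a=0$ from $\sum\Tr P(a)M'_a\ge0$ and expanding gives
\[
0\le\Tr W\Big(\Sigma_0+\sum_iB_i^2\Big)-w-\sum_i\Tr J_iB_i .
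\]
The first term is at most $C\delta$. For the last, antisymmetry gives
\[
\sum_i\Tr J_iB_i=\frac12\sum_{i,j}\Tr Z_{ij}\big([B_i,X_j]+[X_i,B_j]\big).
\]
With respect to $\cK=\cH\oplus\cH^\perp$,
\[
[B_i,X_j]+[X_i,B_j]=\begin{pmatrix}[A_i,A_j]-[m_i,m_j]+[B_i,B_j]&B_i\eta_j^*-B_j\eta_i^*\\ \eta_iB_j-\eta_jB_i&0\end{pmatrix}.
\]
By \eqref{naimark} we have $\|[m_i,m_j]\|_p\le2\|\Sigma_0\|_p$, so the upper left block has $p$-norm at most $C\delta$. By H\"older's inequality the off-diagonal blocks have $p$-norm at most $C\sqrt{w\delta}$. Thus $w\le C\delta+C\sqrt{w\delta}$, and so $w\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrices}(2)]
Let $\delta=\delta_p(u)$. Apply part (1) to the $2d$ real and imaginary parts of the $u_j$, whose commutators have $p$-norm at most $\delta$. We obtain commuting normal matrices $N_j$ and an isometry $V$. Fix $j$ and drop it from the notation. The operators $\eta=NV-Vu$ and $\eta'=N^*V-Vu^*$ satisfy $V^*\eta=V^*\eta'=0$ and have $2p$-norm at most $C\sqrt\delta$.

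Let $R=(1+N^*N)^{-1}$. The operators $R$ and $2RN$ are normal contractions. From $(1+N^*N)V=2V+\eta'u+N^*\eta$ we get
\[
2RV=V-R\eta'u-RN^*\eta,\qquad RNV=RVu+R\eta .
\]
So $RV-V/2$ and $RNV-Vu/2$ have $2p$-norm at most $C\sqrt\delta$. Since $V^*\eta=V^*\eta'=0$, H\"older's inequality shows that $V^*R\eta$, $V^*R\eta'$ and $V^*RN^*\eta$ have $p$-norm at most $C\delta$. Hence
\[
\|V^*(2RN)V-u\|_p=\big\|2V^*R\eta-(V^*R\eta'u+V^*RN^*\eta)u\big\|_p\le C\delta .
\]
The contractions $2R_jN_j$ are diagonal in a common basis. So each is the mean of two unitaries $w_j^\pm$ that are diagonal in this basis. Take $w_j=w_j^+\oplus w_j^-$ and the isometry $v\mapsto(Vv,Vv)/\sqrt2$.
\end{proof}

\section{Obstructions to Flexible Stability}

Write the real Heisenberg group as $\R^3$ with the product
\[
(x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\big).
\]

\begin{thm}\label{heisenberg}
Suppose that a countable solvable group $\Gamma$ has a homomorphism to the real Heisenberg group with non-abelian image. Then $\Gamma$ is not very flexibly $p$-stable for any $1\le p<\infty$.
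\end{thm}
\begin{proof}
Write the homomorphism as $g\mapsto(x_g,y_g,z_g)$. Choose $g_1,g_2$ whose images do not commute, so that the vectors $(x_{g_i},y_{g_i})$ are linearly independent. Since $SU(2)$ contains a free group of rank two, we can choose $\xi,\xi'\in\mathfrak{su}(2)$ so that the elements $b_i=\exp(x_{g_i}\xi+y_{g_i}\xi')$ are free generators. Let $t=n^{-2/(5p)}$ and
\[
\rho_n(g)=\exp\big(t(x_g\xi+y_g\xi')+t^2z_g[\xi,\xi']\big)\otimes1_n .
\]
By the Baker--Campbell--Hausdorff formula, $\|\rho_n(gh)-\rho_n(g)\rho_n(h)\|_p=O(t^3n^{1/p})=O(t^{1/2})$. So $\rho_n$ is a $p$-asymptotic representation.

Suppose that $\pi_n$ and $V_n$ exist, and let $K=\lfloor1/t\rfloor$. By \eqref{corner},
\[
\|\pi_n(g_i)^KV_n-V_n\rho_n(g_i)^K\|_{2p}=o(1/t).
\]
Let $\mathsf w$ be a nontrivial word in two letters that is a law of $\Gamma$. Then
\[
\|1-\mathsf w(\rho_n(g_1)^K,\rho_n(g_2)^K)\|_{2p}=o(1/t).
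\]
But the $2\times2$ blocks of $\rho_n(g_i)^K$ converge to $b_i$, and $\mathsf w(b_1,b_2)\ne1$. So this norm is at least a positive constant times $n^{1/(2p)}=t^{-5/4}$, a contradiction.
\end{proof}

In the next two proofs, a pair of unitaries $u,v$ with small commutator stands for the almost representation $(i,j)\mapsto u^iv^j$. The first proof is a discrete form of the Hardy inequality for an Aharonov--Bohm field \cite{LW}.

\begin{prop}\label{trace}
For $d\ge2$ the group $\Z^d$ is not very flexibly $1$-stable.
\end{prop}
\begin{proof}
It suffices to treat $\Z^2$, which is a retract of $\Z^d$. Let $\epsilon=(\log n)^{-1/2}$, and let $(f_y)$ be the standard basis of $\ell^2((\Z/2n\Z)^2)$. Put $uf_y=f_{y+e_1}$ and $vf_y=\theta(y)f_{y+e_2}$. Here $\theta(y)=e^{\ii\epsilon}$ if $y_2=0$ and $1\le y_1\le n$, and $\theta(y)=1$ otherwise. Then $\|[u,v]\|_1\le2\epsilon$.

Take any frame for $(u,v)$. For $1\le r<n$, the boundary of $[-r,r]^2$ is a loop with $8r$ edges. The corresponding word is trivial in $\pi$, while in $u,v$ it multiplies the initial basis vector by $e^{\ii\epsilon}$. So the sum of $\|(D_jV)f_y\|$ over the edges $(y,y+e_j)$ of the loop is at least $|e^{\ii\epsilon}-1|$. The loops are disjoint, and the Cauchy--Schwarz inequality gives
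\[
\|D_1V\|_2^2+\|D_2V\|_2^2\ge\sum_{r=1}^{n-1}\frac{|e^{\ii\epsilon}-1|^2}{8r}.
\]
The right side stays bounded away from $0$. By \eqref{corner}, no corner of a representation approaches $(u,v)$ in the trace norm.
\end{proof}

\begin{prop}\label{dimension}
The group $\Z^2$ is not flexibly $p$-stable for any $1\le p<\infty$.
\end{prop}
\begin{proof}
Let $t=n^{-2/(3p)}$, $u=e^{\ii t\sigma_1}\otimes1_n$ and $v=e^{\ii t\sigma_2}\otimes1_n$, where $\sigma_1,\sigma_2$ are Pauli matrices. All $2n$ singular values of $[u,v]$ equal $2\sin^2t$, so $\|[u,v]\|_p\to0$.

Suppose that $u+E$ and $v+E'$ are corners of commuting matrices of size $2n+k$, with $\|E\|_p,\|E'\|_p\le1$. Then $[u+E,v+E']$ has rank at most $2k$. Up to perturbations of rank $(10/t)^p=o(n)$, both $E$ and $E'$ have operator norm at most $t/10$. Therefore
\[
[u+E,v+E']-[u,v]=[u-1,E']+[E,v-1]+[E,E']
\]
has operator norm less than $t^2/2$, up to a perturbation of rank $o(n)$. It follows that $2k\ge2n-o(n)$.
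\end{proof}

We can now prove Theorem~\ref{groups}.

\begin{proof}
Theorem~\ref{matrices}(2) and the first part of Lemma~\ref{reduce} show that $\Z^d$ is very flexibly $p$-stable. The second part of that lemma extends this to all finitely generated virtually abelian groups.

Let $\Gamma$ be finitely generated and nilpotent, with first Betti number at most $3$, and not virtually abelian. Its quotient by the finite torsion subgroup is a lattice in a simply connected nilpotent Lie group. The Lie algebra $\mathfrak n$ of this group is non-abelian and has $\dim\mathfrak n/[\mathfrak n,\mathfrak n]\le3$. Choose a linear functional $\gamma$ on $\mathfrak n$ that vanishes on $[\mathfrak n,[\mathfrak n,\mathfrak n]]$ but not on $[\mathfrak n,\mathfrak n]$. Then $\gamma([\cdot,\cdot])$ is a nonzero alternating form on $\mathfrak n/[\mathfrak n,\mathfrak n]$. In dimension at most $3$ such a form equals $\alpha\wedge\beta$ for some functionals $\alpha,\beta$. The map $(\alpha,\beta,\gamma)$ is a surjection from $\mathfrak n$ onto the Heisenberg Lie algebra. A lattice is Zariski dense, so the image of $\Gamma$ in the Heisenberg group is non-abelian. Theorem~\ref{heisenberg} now applies.
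\end{proof}

\begin{rmk}
Theorem~\ref{heisenberg} also covers all non-abelian free nilpotent groups and the integral unitriangular groups of size at least $3$. We have not settled every nilpotent group. The simplest remaining case is the five-dimensional Heisenberg group, which has first Betti number $4$ and no homomorphism of the required kind.
\end{rmk}

\end{document}
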